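\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{frem}[lemma]{Final remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\absconv}{\operatorname{absconv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{\bf The optimal volume estimate for subspaces of spaces with unconditional basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a $k$-dimensional subspace of an $n$-dimensional space $X$ with a $1$-unconditional basis. We find $x_1,\dots,x_k\in E$ with $B_E\subset\absconv\{x_1,\dots,x_k\}$ and
\[
\left(\frac{{\rm vol}(\absconv\{x_1,\dots,x_k\})}{{\rm vol}(B_E)}\right)^{\frac1k}
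\le 70\,\sqrt{\min\Big\{k,\ 1+\ln\frac nk\Big\}}\ .
\]
Up to the constant this is best possible for all $k$ and $n$. It replaces Junge's bound $(en/k)^2$ and gives the exact order in a question of V.~Milman. We also determine the optimal order when $X$ is an arbitrary space with given Gordon--Lewis constant, and when $X=\ell_q^n$.
\end{abstract}

\section*{Introduction}

This paper settles the quantitative form of a question of V.~Milman, which is recorded in \cite{JU1}.

\medskip\noindent
{\bf Problem:} {\it Let $K$ be a $k$-dimensional central section of an unconditional convex body in $\R^n$. How much volume, in terms of $k$ and $n$, is needed to enclose $K$ in a $k$-dimensional body with an unconditional basis?}
\medskip

By Lozanovskii's lemma \cite{LO}, an unconditional body in $\R^k$ lies in a cross-polytope whose volume is at most $e^k$ times as large. So it suffices to consider cross-polytopes, and for a $k$-dimensional normed space $E$ we put
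\[
\cp(E):=\inf\left\{\Big(\frac{|D|}{|B_E|}\Big)^{\frac1k}\ \Big|\ B_E\subset D=\absconv\{x_1,\dots,x_k\}\subset E\right\}.
\]
Milman asked for a uniform bound when $k$ is proportional to $n$. Such a bound was obtained in \cite{JU1}.

\begin{theorem}[Junge]\label{junge}
If $E$ is a $k$-dimensional subspace of an $n$-dimensional space with a $1$-unconditional basis, then $\cp(E)\le(en/k)^2$.
\end{theorem}

The question was motivated by the hyperplane problem, which has since been solved by Klartag and Lehec \cite{KL}. Their theorem supersedes the hyperplane estimates in \cite{JU1}, but it does not bound $\cp(E)$, which can be of order $\sqrt k$. We show that the true growth in $n/k$ is the square root of a logarithm. Throughout, $c$ and $C$ are positive universal constants whose values may change.

\begin{theorem}\label{main}
Let $1\le k\le n$. Every $k$-dimensional subspace $E$ of an $n$-dimensional space with a $1$-unconditional basis satisfies
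\[
\cp(E)\le 70\,\sqrt{\min\Big\{k,\ 1+\ln\frac nk\Big\}}\ .
\]
There is a $k$-dimensional subspace $E$ of $\ell_\infty^n$ with
\[
\cp(E)\ge c\,\sqrt{\min\Big\{k,\ 1+\ln\frac nk\Big\}}\ .
\]
\end{theorem}

Thus, for $k\to\infty$, the proportional range is the only one in which a uniform bound exists. The cross-polytope that gives the logarithmic bound is a weighted $\ell_1$-ball in $k$ of the original coordinates.

The problem with unit balls of subspaces of $L_1$ in place of cross-polytopes was studied by Ball \cite{BA} and Junge \cite{JU2}. Further results on volume ratios with respect to cubes and zonoids are due to Gordon, Meyer and Pajor \cite{GMP} and to Gordon and Junge \cite{GJ}. For this larger class of enclosing bodies the bound $C\sqrt{1+\ln(n/k)}$ is implicit in Junge's work: combine \cite[Proposition 2.2]{JU2} with the proof of \cite[Theorem 3]{JU1}. Passing from there to a cross-polytope by Talagrand's embedding theorem \cite{TA} costs a factor $\ln k$. The next result removes this loss.

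\begin{theorem}\label{zon}
Every zonoid $Z\subset\R^k$ with interior points contains a parallelotope $P$ with $|Z|^{1/k}\le14\,|P|^{1/k}$. Every finite-dimensional subspace $E$ of $L_1$ satisfies $\cp(E)\le14$.
\end{theorem}

With an unspecified constant, theorem \ref{zon} also follows from the recent theorem of Reis and Rothvoss \cite{RR} on approximating zonotopes by sums of $O(k)$ segments. The order of the upper bound in theorem \ref{main} could therefore also be obtained by combining \cite{JU1,JU2,RR}, although we have not seen it stated. We give a short direct proof. It borrows from \cite{RR} the idea of measuring what is left of a body after segments have been subtracted from it, but needs neither random signs nor partial colourings.

The unconditional basis can be dispensed with. The Gordon--Lewis constant $gl_2(X)$ is the least $g$ such that every $1$-summing operator $S:X\to\ell_2$ factors through an $L_1$-space with $\gamma_1(S)\le g\,\pi_1(S)$. It is at most the unconditional basis constant of $X$.

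\begin{theorem}\label{gl}
For every $n$-dimensional normed space $X$ and every $k$-dimensional subspace $E$ of $X$,
\[
\cp(E)\le C\,\min\Big\{\sqrt k,\ gl_2(X)\sqrt{1+\ln\frac nk}\,\Big\}.
\]
\end{theorem}

This is the only result whose proof relies on \cite{RR}. It is optimal in all three parameters, by the case $q=\infty$ of our last theorem. Here $d(\cdot,\cdot)$ is the Banach--Mazur distance.

\begin{theorem}\label{lq}
Let $1\le k\le n$, $1\le q\le\infty$ and $g\ge1$. The supremum of $\cp(E)$, over all $k$-dimensional subspaces $E$ of all spaces $X$ with $d(X,\ell_q^n)\le g$, lies between $c\Lambda$ and $C\Lambda$, where
\[
\Lambda:=\min\Big\{\sqrt k,\ g\sqrt q,\ g\sqrt{1+\ln\frac nk}\,\Big\}.
\]
\end{theorem}

\section*{Proofs}

All spaces are real. We write $B_X$ for the unit ball of $X$, $B_p^n$ for that of $\ell_p^n$, and $|K|$ for the volume of $K$. The standard Gaussian measure on $\R^k$ is $\mu_k$, and $a\otimes\theta$ is the matrix $a\theta^T$. For vectors $(a_i)$ in $\R^k$ and a set $\sigma$ of $k$ indices, $\det a_\sigma$ is the determinant of $(a_i)_{i\in\sigma}$.

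The cross-polytopes in $\R^k$ are the polars of the parallelotopes $\sum_j[-y_j,y_j]$, that is, the sets
\begin{equation}\label{cross}
D(y)=\Big\{x\ \Big|\ \sum_{j=1}^k|\ip x{y_j}|\le1\Big\},\qquad
|D(y)|=\frac{2^k}{k!\,|\det(y_1,\dots,y_k)|}\ .
\end{equation}
In John's position we have $k^{-1/2}B_\infty^k\subset B_2^k\subset B_E\subset\sqrt k\,B_2^k\subset kB_1^k$. Hence every $k$-dimensional space satisfies
\begin{equation}\label{john}
\cp(E)\le e\sqrt k\ .
\end{equation}

The first lemma selects the edges of a parallelotope one at a time. The selection is controlled by a potential, a strategy familiar from \cite{BSS}.

\begin{lemma}\label{greedy}
Let $a_1,\dots,a_N$ span $\R^k$ and let $Z=\sum_i[-a_i,a_i]$. There are $y_1,\dots,y_k$, each a positive multiple of one of the $a_i$, such that
\[
\sum_{j=1}^k[-y_j,y_j]\subset Z\qquad\mbox{and}\qquad
|\det(y_1,\dots,y_k)|\ge(13.5)^{-k}\sum_{{\rm card}(\sigma)=k}|\det a_\sigma|\ .
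\]
\end{lemma}

\noindent{\bf Proof:} Discard the zero vectors, and let $\|\cdot\|$ be the norm with unit ball $Z$. Given $y_1,\dots,y_j$, put $P_j=\sum_{l\le j}[-y_l,y_l]$, with $P_0=\{0\}$, and define
\[
\varphi_j(x)=\max_{p\in P_j}\|x+p\|,\qquad f_j=e^{-\varphi_j},\qquad I_j=\int_{\R^k}f_j\,dx,
\]
\[
\Delta_j=\sum_{{\rm card}(\sigma)=k-j}\big|\det\big(y_1,\dots,y_j,(a_i)_{i\in\sigma}\big)\big|\ .
\]
We claim that for $0\le j<k$ the vector $y_{j+1}$ can be chosen so that
\begin{equation}\label{step}
\Delta_{j+1}\ge\tfrac23\,(k-j)\,\Delta_j\qquad\mbox{and}\qquad I_{j+1}\ge\tfrac13\,I_j\ .
\end{equation}

The function $\varphi_j$ is $1$-Lipschitz for $\|\cdot\|$. So almost everywhere
\[
\sum_i|\ip{\nabla\varphi_j}{a_i}|=\max_{z\in Z}\ip{\nabla\varphi_j}z\le1\ .
\]
Therefore the numbers $w_i:=I_j^{-1}\int|\ip{\nabla f_j}{a_i}|\,dx$ satisfy $\sum_iw_i\le1$. They are positive, because $f_j$ is a positive Lipschitz function that vanishes at infinity.

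Let $\delta_i$ be the value that $\Delta_{j+1}$ would take for $y_{j+1}=a_i$. Each determinant in $\Delta_j$ occurs $k-j$ times in $\sum_i\delta_i$, and all other terms vanish. Hence $\sum_i\delta_i=(k-j)\Delta_j$, and some index $i$ satisfies $\delta_i/w_i\ge(k-j)\Delta_j$. For this index take
\[
y=y_{j+1}:=\frac{2}{3w_i}\,a_i\ .
\]
The first inequality in (\ref{step}) follows. By convexity of the norm, $f_{j+1}(x)=\min\{f_j(x+y),f_j(x-y)\}$. Using $\min\{s,t\}=\frac12(s+t)-\frac12|s-t|$ and integrating along lines parallel to $y$, we get
\[
I_{j+1}=I_j-\frac12\int|f_j(x+y)-f_j(x-y)|\,dx\ \ge\ I_j-\int|\ip{\nabla f_j}y|\,dx=\frac13\,I_j\ .
\]
This proves the claim. After $k$ steps,
\[
|\det(y_1,\dots,y_k)|=\Delta_k\ge(2/3)^k\,k!\,\Delta_0\qquad\mbox{and}\qquad I_k\ge3^{-k}I_0\ .
\]

Let $R=\max_{p\in P_k}\|p\|$. Since $P_k$ is symmetric and contains $0$, we have $\varphi_k(x)\ge\max\{R,\|x\|\}\ge\frac23R+\frac13\|x\|$. Consequently
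\[
3^{-k}I_0\le I_k\le e^{-2R/3}\int e^{-\|x\|/3}\,dx=e^{-2R/3}\,3^kI_0\ ,
\]
which gives $R\le3k\ln3$. The vectors $y_j/R$ generate a parallelotope inside $Z$. As $k!\ge(k/e)^k$, their determinant has modulus at least $(\frac92\,e\ln3)^{-k}\Delta_0$. Finally, $\frac92\,e\ln3<13.5$. \qed

\noindent{\bf Proof of theorem \ref{zon}:} We may assume that $Z$ is centred at $0$. Choose a zonotope $Z'=\sum_i[-a_i,a_i]$ with $\frac{27}{28}Z\subset Z'\subset Z$. Its volume is $2^k\sum_\sigma|\det a_\sigma|$, see \cite{MCM}. Lemma \ref{greedy} yields a parallelotope $P\subset Z'$ with $|P|\ge(13.5)^{-k}|Z'|\ge14^{-k}|Z|$.

If $E$ is a $k$-dimensional subspace of $L_1$, then $B_E=Z^\circ$ for a zonoid $Z$, and the cross-polytope $P^\circ$ contains $B_E$. Reisner's inequality $|Z||Z^\circ|\ge4^k/k!$, see \cite{RE}, shows that
\[
|P^\circ|=\frac{4^k}{k!\,|P|}\le\frac{14^k\,4^k}{k!\,|Z|}\le14^k\,|B_E|\ .
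\]
\qed

For the remaining upper estimates we use lemma \ref{greedy} in the following form.

\begin{lemma}\label{outer}
Let $\|\cdot\|$ be a norm on $\R^k$ with unit ball $B$. Suppose that $a_i\in\R^k$ and $\theta_i\in B_2^k$ are finitely many vectors such that $\sum_i|\ip x{a_i}|\le\|x\|$ for all $x$, and that $M=\sum_ia_i\otimes\theta_i$ is invertible. Then there are multiples $y_1,\dots,y_k$ of some of the $a_i$ with
\[
B\subset D(y)\qquad\mbox{and}\qquad|D(y)|^{\frac1k}\le\frac{27e}k\,|\det M|^{-\frac1k}\ .
\]
\end{lemma}

\noindent{\bf Proof:} The Cauchy--Binet formula and Hadamard's inequality give
\begin{equation}\label{binet}
|\det M|=\Big|\sum_\sigma\det a_\sigma\,\det\theta_\sigma\Big|\le\sum_\sigma|\det a_\sigma|\ .
\end{equation}
Take the $y_j$ from lemma \ref{greedy}. Comparing support functions, we have $\sum_j|\ip x{y_j}|\le\sum_i|\ip x{a_i}|\le\|x\|$. The volume estimate follows from (\ref{cross}). \qed

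The next lemma supplies Lozanovskii weights adapted to a given subspace. Its proof is Lewis' variational argument \cite{LE}.

\begin{lemma}\label{position}
Let the unit vectors be a $1$-unconditional basis of $X=(\R^n,\|\cdot\|_X)$, and let $E\subset X$ have dimension $k$. There are an isomorphism $U:\R^k\to E$, $Ux=(\ip x{u_i})_{i=1}^n$, and a vector $\phi\in B_{X^*}$ with nonnegative coordinates such that
\[
\big\|(\|u_i\|_2)_{i=1}^n\big\|_X=k\qquad\mbox{and}\qquad
M_\phi:=\sum_{u_i\ne0}\phi_i\,\frac{u_i\otimes u_i}{\|u_i\|_2}={\rm Id}\ .
\]
\end{lemma}

\noindent{\bf Proof:} The expression $\alpha(U)=\|(\|u_i\|_2)_i\|_X$ is a norm on the linear maps from $\R^k$ to $E$. Fix a basis of $E$, and let $U$ maximize $|\det U|$ subject to $\alpha(U)\le k$. Then $U$ is invertible, $\alpha(U)=k$, and $\alpha(UA)\ge k|\det A|^{1/k}$ for all $k\times k$ matrices $A$.

The set $\Phi$ of nonnegative $\phi\in B_{X^*}$ with $\sum_i\phi_i\|u_i\|_2=k$ is nonempty, compact and convex. Suppose that $M_\phi\ne{\rm Id}$ for all $\phi\in\Phi$. By separation there is a symmetric matrix $H$ with $\tr(HM_\phi)<\tr H$ for all $\phi\in\Phi$.

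For small $t>0$ choose a nonnegative $\phi^t\in B_{X^*}$ that norms the vector $(\|u_i+tHu_i\|_2)_i$. Expanding both sides of $\alpha(U({\rm Id}+tH))\ge k\det({\rm Id}+tH)^{1/k}$ gives
\[
\sum_i\phi_i^t\|u_i\|_2+t\,\tr(HM_{\phi^t})\ge k+t\,\tr H-O(t^2)\ .
\]
The first sum is at most $k$. Hence every accumulation point $\phi$ of $\phi^t$ as $t\to0$ belongs to $\Phi$ and satisfies $\tr(HM_\phi)\ge\tr H$. This is a contradiction. \qed

We also need the volume estimate for bodies with few faces, due to Carl and Pajor \cite{CP} and to Gluskin \cite{GLU}; see also \cite{BAPA}. We recall the Gaussian proof in order to fix a constant.

\begin{lemma}\label{slabs}
If $N\ge k$ and $\theta_1,\dots,\theta_N\in B_2^k$, then $K=\{x\mid\max_i|\ip x{\theta_i}|\le1\}$ satisfies
\[
|K|^{\frac1k}\ge\frac{1.1}{\sqrt{1+\ln(N/k)}}\ .
\]
\end{lemma}

\noindent{\bf Proof:} Let $t^2=2(1+\ln(N/k))$. Each slab $\{|\ip x{\theta_i}|\le t\}$ has Gaussian measure at least $1-e^{-t^2/2}=1-\frac k{eN}$. By \v{S}id\'ak's inequality \cite{SI}, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Thus
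\[
(2\pi)^{-k/2}\,t^k\,|K|\ge\mu_k(tK)\ge\Big(1-\frac k{eN}\Big)^N\ge\Big(1-\frac1e\Big)^k .
\]
It remains to note that $\sqrt\pi\,(1-1/e)>1.1$. \qed

\noindent{\bf Proof of the upper estimate in theorem \ref{main}:} By (\ref{john}) only the logarithmic bound has to be shown. Take $U$ and $\phi$ from lemma \ref{position}, and put $B=U^{-1}(B_E)$ and $a_i=\phi_iu_i$. Let $\theta_i=u_i/\|u_i\|_2$, with $\theta_i=0$ if $u_i=0$. Then $\sum_ia_i\otimes\theta_i={\rm Id}$, and unconditionality gives
\begin{equation}\label{sandwich}
\sum_i|\ip x{a_i}|\le\|Ux\|_X\le k\,\max_i|\ip x{\theta_i}|\ .
\end{equation}
By the left inequality and lemma \ref{outer}, there is a cross-polytope $D(y)\supset B$ with $|D(y)|^{1/k}\le27e/k$. By the right inequality and lemma \ref{slabs},
\[
|B|^{\frac1k}\ge\frac{1.1}{k\sqrt{1+\ln(n/k)}}\ .
\]
Since $27e/1.1<70$, the estimate follows. Each $\ip x{y_j}$ is a multiple of a coordinate of $Ux$, so the cross-polytope has the form announced in the introduction. \qed

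\begin{rem}\rm
For small $n/k$ a simpler choice gives a better constant. By (\ref{binet}) some $\sigma$ satisfies $|\det a_\sigma|\ge\binom nk^{-1}$, and we may take $y=(a_i)_{i\in\sigma}$. By Vaaler's theorem \cite{VA}, $k$-dimensional central sections of $B_\infty^n$ have volume at least $2^k$. Together with $\det(\sum_i\theta_i\otimes\theta_i)\le(n/k)^k$ and (\ref{sandwich}), this gives $|B|^{1/k}\ge\frac2k\sqrt{k/n}$. Hence
\[
\cp(E)\le e\,\binom nk^{\frac1k}\sqrt{\frac nk}\le e^2\Big(\frac nk\Big)^{\frac32},
\]
so the bound of theorem \ref{junge} is improved for every pair $k\le n$.
\end{rem}

For general spaces, summing operators take the place of lemma \ref{position}. This part of the argument follows \cite{BA} and \cite{JU2}. We use the following results; for i)--iii) see \cite{DJT}.
\begin{enumerate}
\item[i)] $gl_2(X^*)=gl_2(X)$.
\item[ii)] Every operator $V:L_1\to\ell_2$ satisfies $\pi_2(V)\le2\|V\|$ (Grothendieck).
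\item[iii)] A $2$-summing operator defined on a subspace extends to the whole space with the same $2$-summing norm.
\item[iv)] There is a universal integer $C_0$ such that every subspace of $\ell_1$ of dimension at most $n$ is $2$-isomorphic to a subspace of $\ell_1^{C_0n}$ (Reis and Rothvoss \cite[Theorem 3]{RR}).
\end{enumerate}
An estimate closely related to our use of iv), for linear images of sections of $B_1^m$, was proved by Reis \cite{REI}.

\medskip
\noindent{\bf Proof of theorem \ref{gl}:} Write $E=(\R^k,\|\cdot\|)$, and for a matrix $H$ let $\pi(H)$ be the $1$-summing norm of $H:E^*\to\ell_2^k$. Choose the coordinates so that ${\rm Id}$ maximizes $|\det H|$ subject to $\pi(H)\le k$. For every $H$ and small $t>0$,
\[
k\det({\rm Id}+tH)^{\frac1k}\le\pi({\rm Id}+tH)\le k+t\,\pi(H)\ ,
\]
and therefore $\tr H\le\pi(H)$.

Let $\Sigma$ be the set of all finite sums $\sum_ia_i\otimes\theta_i$ with $\theta_i\in B_2^k$ and $\sum_i|\ip x{a_i}|\le\|x\|$ for all $x$. This set is convex, and $\sup_{M\in\Sigma}\tr(HM)=\pi(H)$ by the definition of the $1$-summing norm. So ${\rm Id}$ lies in the closure of $\Sigma$. Lemma \ref{outer}, applied to some $M\in\Sigma$ with $\det M\ge2^{-k}$, gives a cross-polytope $D\supset B_E$ with $|D|^{1/k}\le54e/k$.

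We now bound $|B_E|$ from below. Put $g=gl_2(X)$, and let $S:X^*\to\ell_2^k$ be the restriction map onto $E^*$ followed by the identity. Then $\pi_1(S)\le k$ and $S(B_{X^*})=B_{E^*}$. By i) we can write $S=VW$ with
\[
\|W:X^*\to L_1\|\le1\qquad\mbox{and}\qquad\|V:L_1\to\ell_2^k\|\le2kg\ .
\]
The space $F=W(X^*)$ has dimension at most $n$ and embeds almost isometrically in $\ell_1$. By iv) there is a map $J:F\to\ell_1^N$, where $N=C_0n$, with $\frac13\|f\|\le\|Jf\|\le\|f\|$. By ii) and iii), $VJ^{-1}$ extends from $J(F)$ to an operator $\widetilde V:\ell_1^N\to\ell_2^k$ of norm at most $12kg$.

Since $S=\widetilde VJW$, we have $B_{E^*}\subset\widetilde V(B_1^N)$. With $\theta_i=\widetilde Ve_i/(12kg)\in B_2^k$ this means
\[
\|x\|\le12kg\,\max_{i\le N}|\ip x{\theta_i}|\ .
\]
Lemma \ref{slabs} yields $|B_E|^{-1/k}\le Ckg\sqrt{1+\ln(n/k)}$. Together with the bound for $|D|$ and (\ref{john}), this proves the theorem. \qed

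We turn to the lower estimates. Our building blocks are duals of spaces of the type considered by Figiel and Johnson \cite{FIJ}. Their relevance to outer volume ratios was observed by Ball, see \cite{BA} and \cite[Section 2]{JU2}. We add up many blocks of logarithmic dimension, and then adjoin $O(k)$ further points to the unit ball. Both steps use a standard sampling lemma.

\begin{lemma}\label{sample}
Let $\xi$ be a random vector in $\{-1,1\}^m$ with $\EE|\ip z\xi|\ge a\|z\|_2$ for all $z$, where $a>0$. For every integer $N\ge64m/a^2$ there are values $v_1,\dots,v_N$ of $\xi$ such that
\[
\frac1N\sum_{j=1}^N|\ip z{v_j}|\ge\frac a2\,\|z\|_2\qquad\mbox{for all }z\in\R^m .
\]
\end{lemma}

\noindent{\bf Proof:} Let $\xi_j$ be independent copies of $\xi$ and let $\varepsilon_j$ be independent random signs. Symmetrization and the contraction principle \cite[Lemma 6.3, Theorem 4.12]{LT} give
\[
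\EE\sup_{\|z\|_2\le1}\Big|\frac1N\sum_j|\ip z{\xi_j}|-\EE|\ip z\xi|\Big|
\le\frac4N\,\EE\Big\|\sum_j\varepsilon_j\xi_j\Big\|_2\le4\sqrt{\frac mN}\le\frac a2\ .
\]
Any outcome for which the supremum is at most $a/2$ will do. \qed

\noindent{\bf Proof of theorem \ref{lq} and of the lower estimate in theorem \ref{main}:} The latter is the case $g=1$, $q=\infty$ of the former.

\smallskip
{\it The upper bound.} Clearly $\cp(E)\le d(E,F)\cp(F)$. In view of (\ref{john}) and the upper estimate in theorem \ref{main}, it suffices to show $\cp(E)\le C\sqrt q$ for $E\subset\ell_q^n$ and $q<\infty$. Take $U$, $B$ and $D(y)$ as in the proof of that estimate. For a standard Gaussian vector $G$ in $\R^k$,
\[
\EE\|UG\|_q\le\Big(\sum_i\EE|\ip G{u_i}|^q\Big)^{\frac1q}\le\sqrt q\,\big\|(\|u_i\|_2)_i\big\|_q=k\sqrt q\ .
\]
By Markov's inequality $\mu_k(2k\sqrt q\,B)\ge\frac12$, so $|B|^{1/k}\ge c/(k\sqrt q)$. Since $|D(y)|^{1/k}\le27e/k$, the bound follows.

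\smallskip
{\it The blocks.} For the lower bound put
\[
d=\max\Big\{1,\ \big\lfloor\min\{k,\,q,\,\log_{25}(n/k)\}\big\rfloor\Big\},\qquad m=\lfloor k/d\rfloor\ .
\]
Then
\begin{equation}\label{dlarge}
\min\{k,\ q,\ 1+\ln(n/k)\}\le8d\ .
\end{equation}
Split $\R^k=\R^{d_1}\oplus\dots\oplus\R^{d_m}$ with $d\le d_b<2d$, and write $x=(x_b)_{b=1}^m$ accordingly.

We use Khintchine's inequality in the form $\EE|\sum_j\varepsilon_jt_j|\ge\frac12\|t\|_2$. By lemma \ref{sample}, each block contains a list $V_b$ of $256d_b$ sign vectors such that a uniformly chosen member $\xi_b$ of $V_b$ satisfies $\EE|\ip z{\xi_b}|\ge\frac14\|z\|_2$ for all $z\in\R^{d_b}$. In particular $A_b=\absconv V_b$ is a convex body in $\R^{d_b}$.

Let $\xi=(\varepsilon_b\xi_b)_{b=1}^m$, with all $\varepsilon_b$ and $\xi_b$ independent. The inequalities of Khintchine and Jensen give
\[
\EE|\ip z\xi|\ge\frac12\,\EE\Big(\sum_b\ip{z_b}{\xi_b}^2\Big)^{\frac12}
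\ge\frac12\Big(\sum_b\big(\EE|\ip{z_b}{\xi_b}|\big)^2\Big)^{\frac12}\ge\frac18\|z\|_2\ .
\]
A second application of lemma \ref{sample} produces $N=4096k$ sign vectors $v_j\in A_1\times\dots\times A_m$ with
\begin{equation}\label{kashin}
\frac1N\sum_{j=1}^N|\ip z{v_j}|\ge\frac1{16}\|z\|_2\qquad\mbox{for all }z\in\R^k .
\end{equation}

\smallskip
{\it The embedding.} Put $L=1$ if $d=1$, and $L=25^d$ otherwise. In both cases $mL\le n$ and $L^{1/q}\le25$. For each $b$ there are $w_{b,1},\dots,w_{b,L}\in A_b^\circ$ with
\[
\max_i|\ip x{w_{b,i}}|\ge\tfrac12\|x\|_{A_b}\qquad\mbox{for all }x\in\R^{d_b}.
\]
This is trivial for $d=1$. Otherwise take a $\frac12$-net of $A_b^\circ$ in its own norm, of cardinality at most $5^{d_b}\le L$, and repeat points if necessary. Define
\[
J:\R^k\to\ell_q^{mL}\subset\ell_q^n,\qquad Jx=(mL)^{-\frac1q}\big(\ip{x_b}{w_{b,i}}\big)_{b,i}\ .
\]
Then
\[
\frac1{50m}\sum_b\|x_b\|_{A_b}\le\|Jx\|_q\le\max_b\|x_b\|_{A_b}\ .
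\]
Hence $B_0=J^{-1}(B_q^n)$ contains all the $v_j$, and
\begin{equation}\label{b0}
B_0\subset50m\,\absconv(V_1\cup\dots\cup V_m)\ ,
\end{equation}
where each $V_b$ is placed in its own block of $\R^k$. Put
\[
B=\conv\big(g^{-1}B_0\cup\{\pm v_1,\dots,\pm v_N\}\big),\qquad
B_X=\conv\big(g^{-1}B_q^n\cup J(B)\big)\ .
\]
Since $B\subset B_0$, we have $g^{-1}B_q^n\subset B_X\subset B_q^n$. So $B_X$ is the unit ball of a space $X$ with $d(X,\ell_q^n)\le g$. Since $g^{-1}B_0\subset B$, the subspace $E=J(\R^k)$ of $X$ has unit ball $J(B)$.

\smallskip
{\it The volumes.} The lists $V_b$ contain $256k$ vectors in total, each of length at most $\sqrt{2d}$. By (\ref{b0}), $B$ lies in the absolutely convex hull of $4352k$ vectors of length at most
\[
r=\max\Big\{\frac{71k}{g\sqrt d}\,,\ \sqrt k\Big\}.
\]
By Carath\'eodory's theorem, applied to the facets, this hull is covered by the absolutely convex hulls of $k$ of the vectors. Hadamard's inequality gives
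\[
|B|\le\binom{4352k}k\,\frac{2^kr^k}{k!}\le\frac{2^k}{k!}\,(4352\,e\,r)^k .
\]
Now let $D(y)$ be any cross-polytope containing $B$. It contains every $v_j$, so (\ref{kashin}) implies
\[
\frac1{16}\sum_{l=1}^k\|y_l\|_2\le\frac1N\sum_{j=1}^N\sum_{l=1}^k|\ip{v_j}{y_l}|\le1\ .
\]
By Hadamard's inequality and the inequality of the means, $|\det(y_1,\dots,y_k)|\le(16/k)^k$. So (\ref{cross}) gives $|D(y)|\ge\frac{2^k}{k!}(k/16)^k$. Using (\ref{dlarge}) and $g\ge1$, we conclude that
\[
\cp(E)\ge c\,\frac kr\ge c\,\min\{g\sqrt d,\ \sqrt k\}\ge c\,\Lambda\ .
\]
\qed

\begin{rem}\rm
The results can be dualized. If $K$ is the unit ball of a $k$-dimensional quotient of an $n$-dimensional space with a $1$-unconditional basis, then $K$ contains a parallelotope $P$ with
\[
\Big(\frac{|K|}{|P|}\Big)^{\frac1k}\le110\,\sqrt{\min\Big\{k,\ 1+\ln\frac nk\Big\}}\ .
\]
Indeed, take for $P^\circ$ the cross-polytope constructed above for $K^\circ$. Santal\'o's inequality gives $|K||K^\circ|\le|B_2^k|^2\le(\pi/2)^k|P||P^\circ|$, and $35\pi<110$. By the inverse Santal\'o inequality \cite{BM} and theorem \ref{main}, this order is attained by quotients of $\ell_1^n$.
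\end{rem}

\begin{frem}\rm
For every $k$-dimensional space $E$, theorem \ref{zon} shows that $\cp(E)$ is within a factor $14$ of
\[
\inf\Big\{\big(|S|/|B_E|\big)^{\frac1k}\ \Big|\ B_E\subset S,\ S\mbox{ the unit ball of a $k$-dimensional subspace of }L_1\Big\}.
\]
Hence the characterizations of this quantity in \cite{BA,JU2} also hold for cross-polytopes, and for unconditional bodies. For example, by \cite[Theorem 2]{JU2}, a Banach space with the Gordon--Lewis property has $\cp(E)$ bounded on its finite-dimensional subspaces if and only if it does not contain $\ell_\infty^n$'s uniformly. The optimal values of the numerical constants in theorems \ref{main} and \ref{zon} are not determined here.
\end{frem}

\noindent 2020 Mathematics Subject Classification: 46B07, 52A21, 52A23, 52A38.

\noindent Key words: Volume ratio, unconditional basis, zonoid, Gordon--Lewis constant.

\end{document}
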